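\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wt}{\widetilde}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}

\begin{document}

\title[Faces of the concave majorant of a time series]{Sparre Andersen's law for the concave majorant of time series with short or long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Sparre Andersen, the number $F_n$ of faces of the concave majorant of a random walk with $n$ continuous i.i.d.\ steps is distributed as the number of cycles of a random permutation. The proof rests on exchangeability, which serial dependence destroys. We determine the asymptotic law of $F_n$ when the steps form a linear process with Hurst index $H\in(0,1)$, whose innovations have moments of all orders and need not be Gaussian. Under a mild condition excluding near ties, $F_n$ can be coupled with a functional of fractional Brownian motion so that the error is bounded in every $L_p$. It follows that $EF_n=\mu_H\log n+O(1)$, that $\Var F_n\sim\sigma_H^2\log n$, and that $F_n$ is asymptotically normal, with positive constants depending on $H$ only. For short memory both constants equal one, and $F_n$ stays within bounded $L_p$-distance of the cycle count. Applications to isotonic regression and sequential change-point detection are given.

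\noindent Keywords: Central limit theorem; Concave majorant; Fractional Brownian motion; Isotonic regression; Linear process; Long memory; Strong approximation.
\end{abstract}

\section{Introduction}

The concave majorant of a sequence of partial sums, and its mirror image the convex minorant, appear in fluctuation theory, in order restricted inference and in sequential analysis. Its simplest characteristic is the number $F_n$ of its linear pieces, or faces. This is the number of levels of a monotone least squares fit, which serves as its degrees of freedom, see \cite{MW}. It also governs the cost of exact likelihood ratio monitoring for a change in mean, see \cite{Romano}.

For i.i.d.\ steps with a continuous law, \cite{SA} proved that
\begin{equation}\label{SAlaw}
 F_n\stackrel{d}{=}K_n=I_1+\dots+I_n,
\end{equation}
where the $I_j$ are independent Bernoulli variables with means $1/j$. Thus $F_n$ is asymptotically normal with mean and variance $\log n$. The connection with random permutations was developed by \cite{Goldie} and \cite{AP}; see \cite{APRU} for a survey. \cite{KVZ} computed expected face numbers of convex hulls in higher dimensions, and \cite{SGP} derived distribution-free risk formulas for isotonic regression. All these results require exchangeable increments. For arbitrary binary sequences there are worst-case bounds, see \cite{RBRS}.

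For dependent data, the available theory concerns the slopes of the majorant. \cite{AH}, \cite{DMP} and \cite{BBS} obtain limit laws for isotonic estimators under short and long memory from invariance principles. That approach does not reach $F_n$, for two reasons. First, the faces are spread evenly over the logarithmic time scales near the two ends of the sample, so almost all of them disappear in the scaling limit. Second, their number is discontinuous: an arbitrarily small concave perturbation turns a straight line into a path with $n$ faces. We know of no limit theorem for the fluctuations of $F_n$ under serial dependence, even for a Gaussian autoregression of order one.

This paper solves the problem for linear processes. Under the assumptions of Section~\ref{Framework} we show that
\[
 EF_n=\mu_H\log n+O(1),\qquad
 \frac{F_n-\mu_H\log n}{\sigma_H\sqrt{\log n}}\ \stackrel{d}{\to}\ \mathcal N(0,1).
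\]
The constants depend neither on the innovations nor on the filter, except through the Hurst index $H$, and $\mu_{1/2}=\sigma_{1/2}=1$. Both statements come from a strong approximation of $F_n$ whose error does not grow with $n$. The innovations may be discrete whenever $H\ne1/2$, and also for ARMA processes with a genuine autoregressive part.

The proof starts from the summation by parts behind the martingale approximation of \cite{PS}, which \cite{WLG} combined with a strong approximation of the innovations to treat long memory. The main work is to show that the vertices survive such an approximation one by one. For this we bound all moments of the number of near-maximizers of fractional Brownian motion. The bound uses a Cameron--Martin estimate familiar from persistence problems, see \cite{AD}, and the link between persistence and the location of the maximum found by \cite{Molchan}. It recovers several points from a single shifted path, in the spirit of the witness arguments of smoothed analysis, see \cite{MO}. Faces too short to be seen by a Gaussian approximation are excluded by resampling a few innovations.

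Section~\ref{Majorants} collects the deterministic facts on vertices. Section~\ref{Framework} introduces the model and states the preparatory estimates. The main results are in Section~\ref{Asymptotics}, and Section~\ref{Applications} describes two statistical consequences. The proofs are given in the appendix.

\section{Concave majorants of cumulated time series}\label{Majorants}

Given observations $X_1,\dots,X_n$, put $S(0)=0$ and $S(k)=X_1+\dots+X_k$, and interpolate linearly. Then $F_n$ is the number of maximal intervals on which the least concave majorant of $S$ on $[0,n]$ is linear.

Let $y$ be continuous on $[0,\Lambda]$, where $0<\Lambda\le\infty$. For $\Lambda=\infty$ the domain is $[0,\infty)$, and we require $y(s)=O(1+s)$. For $s<x<s'$ let $y_{s,s'}(x)$ be the value at $x$ of the chord joining $(s,y(s))$ and $(s',y(s'))$. We call $x\in(0,\Lambda)$ a \emph{vertex} of $y$ if
\[
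 y(x)>y_{s,s'}(x)\qquad\text{for all $s<x<s'$ in the domain}.
\]
Thus $F_n-1$ is the number of vertices of $S$ on $[0,n]$. Enlarging the domain can only remove vertices. We use two elementary facts.
\begin{itemize}
\item[(V1)] At a vertex $x$ there is a line through $(x,y(x))$ which dominates $y$, since every chord slope to the left of $x$ exceeds every chord slope to the right. If $\Lambda\ge4$ and $x\in[1/2,3]$, evaluation at $0$ and $4$ shows that any such line has slope at most $4\sup_{[0,4]}|y|$ in modulus.
\item[(V2)] If $L$ is affine and the leftmost maximizer of $y-L$ lies in $(0,\Lambda)$, then it is a vertex.
\end{itemize}
We write $v(y,\Lambda)$ for the number of vertices in $[1,2)$. For $\Lambda=\infty$, the number of vertices in $[1,x)$ is denoted by $N_x(y)$.

Vertices can be located by a continuous functional. For a closed interval $J$ let $J^+$ be the concentric closed interval of three times its length. If $\Lambda\ge4$ and $J^+\subset[1/2,3]$, define
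\[
 \bar y_J(x)=\sup_{s\le\min J^+,\ s'\ge\max J^+}y_{s,s'}(x),\qquad
 D_J(y,\Lambda)=\max_{x\in J}\{y(x)-\bar y_J(x)\}.
\]
As in (V1), for each $x\in J$ some line through $(x,\bar y_J(x))$ dominates $y$ outside the interior of $J^+$. Together with (V2) this gives
\begin{equation}\label{Dsign}
 \text{$J$ contains a vertex}\ \Rightarrow\ D_J\ge0,\qquad
 D_J>0\ \Rightarrow\ \text{$J^+$ contains a vertex}.
\end{equation}
Chords reproduce the function $1+s$, and $1+x\le4$ on $J$. Hence
\begin{equation}\label{DLip}
 |D_J(y,\Lambda)-D_J(\wt y,\Lambda)|\le8\sup_{s\le\Lambda}\frac{|y(s)-\wt y(s)|}{1+s}.
\end{equation}
Finally, let $6\le\Lambda<\infty$ and $m=\sup_{s\ge\Lambda}|y(s)|/s+\Lambda^{-1}\sup_{[0,3]}|y|$. A chord with $s\le3$ and $s'\ge\Lambda$ has slope at most $2m$ in modulus. Replacing $s'$ by $\Lambda$ therefore changes its value on $J$ by at most $12m$, so that
\begin{equation}\label{Dhor}
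 |D_J(y,\Lambda)-D_J(y,\infty)|\le12m .
\end{equation}

\section{A framework for short and long memory}\label{Framework}

\subsection{Model and assumptions}

Let $\{\xi_j:j\in\Z\}$ be i.i.d.\ with mean zero, variance one and finite moments of all orders. We consider the linear process
\begin{equation}\label{Model}
 X_k=\sum_{j=0}^\infty a_j\xi_{k-j}.
\end{equation}
Put $b_j=a_0+\dots+a_j$, and $a_j=b_j=0$ for $j<0$. Let $H\in(0,1)$ and $\alpha=H-1/2$.

\medskip\noindent\textbf{Assumption (A)} For some $b\ne0$ and $\delta>0$, as $j\to\infty$,
\[
 b_j\sim bj^\alpha,\qquad a_j=b\alpha j^{\alpha-1}+O\big(j^{-1-\delta+\min(\alpha,0)}\big).
\]

For $H=1/2$ this only says that $a_j=O(j^{-1-\delta})$ and $\sum_ja_j\ne0$. The assumption holds for every causal ARFIMA process with memory parameter $\alpha\in(-1/2,1/2)$ whose moving average polynomial does not vanish at $1$. The second assumption takes the place of the continuity required in \eqref{SAlaw}.

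\medskip\noindent\textbf{Assumption (B)} At least one of the following holds.
\begin{itemize}
\item[(B1)] The distribution function of $\xi_0$ is H\"older continuous, with some positive exponent.
\item[(B2)] There is $A>1$ such that, for all $\ell\in\N$ and $0<x\le1/A$, some moving sum $|a_{j+1}+\dots+a_{j+\ell}|$ lies in $[x/A,x]$.
\end{itemize}

\begin{remark}
For $H\ne1/2$, (B2) follows from (A). Indeed, for $j>j_0$, say, the $a_j$ have constant sign and $a_{j+1}/a_j\ge1/2$. For $j\ge j_0$ the moduli of the moving sums then start at a value of at least $|a_{j_0+1}|$, tend to zero, and lose at most a factor $2$ per step.

(B2) also holds for a causal ARMA process which is not a finite moving average. Here the vectors of consecutive coefficients evolve, from some vector $w\ne0$ on, by an invertible matrix $G$ of spectral radius less than one. The vectors of moving sums evolve in the same way from $(I-G^\ell)(I-G)^{-1}w$, whose norm is bounded below uniformly in $\ell$. Their maximum norms tend to zero and lose at most a factor $\|G^{-1}\|$ per step.

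Finite moving averages with discrete innovations are not covered by (B).
\end{remark}

Scaling $X$ by a positive constant, and changing the signs of both $a_j$ and $\xi_j$, leave $F_n$ unchanged. We therefore take $b=1$. Fix $\kappa>0$ with $\kappa<\min(H,1-H,\delta)$, and with $\kappa\le|\alpha|$ if $\alpha\ne0$. Writing $\alpha_+=\max(\alpha,0)$, we have $\alpha_+<H-\kappa$. Summation of (A) gives, for $j,d\ge1$,
\begin{equation}\label{bj}
 b_j=j^\alpha+O(j^{\alpha-\kappa}),\qquad \sup_{m\in\Z}|b_{m+d}-b_m|\le Cd^{\alpha_+}.
\end{equation}

Throughout, $C$ and $c$ are positive constants which may change from line to line. They may depend on the model and on fixed exponents such as $\eta$, $\theta$ and $p$, but not on $n$ or on any time scale. A family of events holds \emph{with overwhelming probability} (w.o.p.) in $t\ge1$ if the complements have probability $O(t^{-N})$ for every $N$, uniformly in the remaining parameters.

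\subsection{Preparatory estimates}

For a two-sided Brownian motion $W$ let
\begin{equation}\label{MVN}
 B(s)=\int_\R\big\{(s-u)_+^\alpha-(-u)_+^\alpha\big\}\,dW(u),\qquad s\in\R,
\end{equation}
where $x_+^\alpha=0$ for $x\le0$. This is a fractional Brownian motion with index $H$, see \cite{MVN}. Its normalization is immaterial. For $t>0$, the process $B_t(s)=t^{-H}B(ts)$ has the same law as $B$, and so has $\wt B(s)=B(n-s)-B(n)$.

We need a coupling which is accurate near both ends of the sample, and more accurate for short increments than for long ones.

\begin{lemma}\label{Coupling}
Under (A) one can, for each $n$, define $\{\xi_j\}$ and $W$ on one probability space with the following property. For every $\eta>0$, w.o.p.\ in $t\in[1,n]$,
\begin{equation}\label{Coup}
 |(S-B)(s)-(S-B)(x)|\le t^\eta(1+|s-x|)^{H-\kappa}
\end{equation}
for all $s,x\in[0,t]$ and for all $s,x\in[n-t,n]$.
\end{lemma}

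A vertex of $S$ need not be a vertex of $B$, but it will be a near-maximizer of $B$ in the following sense. For $\rho\ge0$ and $T>0$ put
\[
 \omega(d)=\omega_{\rho,T}(d)=\rho^\kappa(\rho+d)^{H-\kappa}+T^{-\kappa}d^{H+\kappa}.
\]
We call $x$ a \emph{$(\rho,T)$-peak} of $y$ if $y(s)-y(x)\le\omega(|s-x|)$ whenever $|s-x|\le T$. The function $\omega$ increases in $d$ and in $\rho$. Its first term is at least $\rho^H$. Its second term is at least $T^{H-1}d$ for $d\le T$.

\begin{lemma}\label{Peaks}
Let $\eta\in(0,1)$ and $p\in\N$. All peaks below are $(\rho,T)$-peaks of $B$.
\begin{itemize}
\item[(i)] Let $0<\rho\le T$ and let $I$ be a closed interval of length $T$. The number $M$ of intervals $[j\rho,(j+1)\rho]$ containing a peak that lies in $I$ satisfies $EM^p\le C(T/\rho)^\eta$.
\item[(ii)] Let $J$ be a closed interval of length $r$, where $0<r\le\rho\le T$. Then $J$ contains a peak with probability at most $C(\rho/T)^{1-\eta}$.

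Let $D$ be a measurable path functional which is invariant under adding constants. Suppose that $D(y+h\psi)=D(y)+h$ for $h\ge0$ and every continuous $\psi$ equal to $1$ on $J$ and to $0$ off $J^+$. Then, for $u>0$,
\[
 P\big(J\text{ contains a peak},\ |D(B)|\le ur^H\big)\le C(u\rho/T)^{1-\eta}.
\]
\item[(iii)] Let $d>0$ and $0\le4\rho\le d\le T/3$, and let $I$ be an interval of length $|I|\ge d$. The probability that there are peaks $x\in I$ and $x'$ with $d\le|x-x'|\le2d$ is at most
\[
 C\,\frac{|I|}{T}\Big(\frac Td\Big)^\eta\Big\{\Big(\frac\rho d\Big)^\kappa+\Big(\frac dT\Big)^\kappa\Big\}.
\]
\end{itemize}
\end{lemma}

Let $\calV$ be the set of vertices in $[1/2,3]$ of $B$ on $[0,4]$. It contains the corresponding set for every $\Lambda\ge4$. For $\varepsilon\in(0,1)$ let $\calJ_\varepsilon$ be the family of intervals $J=[j\sqrt\varepsilon,(j+1)\sqrt\varepsilon]$ with $J^+\subset[1/2,3]$.

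\begin{lemma}\label{Stable}
\begin{itemize}
\item[(i)] For $\rho\in(0,1)$, the probability that two points of $\calV$ are within distance $\rho$ is at most $C\rho^c$. Further, $\#\calV$ has moments of all orders.
\item[(ii)] For $\Lambda\in[4,\infty]$ and $\varepsilon\in(0,1)$ there is an event of probability at least $1-C\varepsilon^c$ on which the following holds. Let $y$ be a path on $[0,\Lambda']$, $\Lambda'\ge4$, which has no two vertices in $[1/2,3]$ within distance $4\sqrt\varepsilon$. If
\[
 |D_J(y,\Lambda')-D_J(B,\Lambda)|\le\varepsilon\qquad\text{for all }J\in\calJ_\varepsilon,
\]
then $v(y,\Lambda')=v(B,\Lambda)$.
\end{itemize}
\end{lemma}

The separation of vertices required in (ii) is the only point at which Assumption (B) enters.

\begin{lemma}\label{Walk}
Assume (A) and (B). For $1\le t\le n/4$ let $\calW_t$ be the set of vertices of $S$ on $[0,n]$ that lie in $[t/2,3t]$.
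\begin{itemize}
\item[(i)] For all $\eta>0$ and $p\ge1$ we have $\|\#\calW_t\|_p\le Ct^\eta$.
\item[(ii)] For every $\theta\in(0,1)$, the probability that two points of $\calW_t$ are within distance $t^{1-\theta}$ is at most $Ct^{-c}$.
\end{itemize}
The same holds for the reversed path $\wt S(s)=S(n-s)-S(n)$.
\end{lemma}

\section{Asymptotics}\label{Asymptotics}

The error in a strong approximation of partial sums typically grows with the sample size. For the number of faces it does not. The reason is that a discrepancy at distance $t$ from the nearer end of the sample has probability $O(t^{-c}+(t/n)^c)$, which is summable over dyadic $t$.

\begin{theorem}\label{Th1}
Let $\{X_k\}$ follow model \eqref{Model} and satisfy (A) and (B). Under the coupling of Lemma~\ref{Coupling},
\begin{equation}\label{Strong}
 \sup_{n\ge1}E\big|F_n-N_n(B)-N_n(\wt B)\big|^p<\infty\qquad\text{for every }p\ge1 .
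\end{equation}
\end{theorem}

The law of $N_n(B)+N_n(\wt B)$ depends only on $n$ and $H$. To describe it, let $V_k=v(B_{2^k},\infty)$, $k\in\Z$. This is the number of vertices in $[2^k,2^{k+1})$ of $B$ on $[0,\infty)$. By self-similarity the sequence $\{V_k\}$ is stationary. Put
\begin{equation}\label{Constants}
 \mu_H=\frac{2}{\log2}\,EV_0,\qquad \sigma_H^2=\frac{2}{\log 2}\sum_{k\in\Z}\Cov(V_0,V_k).
\end{equation}

\begin{theorem}\label{Th2}
For every $H\in(0,1)$ the series in \eqref{Constants} converges absolutely, and $0<\mu_H,\sigma_H<\infty$. Under the assumptions of Theorem~\ref{Th1}, as $n\to\infty$,
\[
 EF_n=\mu_H\log n+O(1),\qquad \Var F_n\sim\sigma_H^2\log n,
\]
and
\[
 \frac{F_n-\mu_H\log n}{\sigma_H\sqrt{\log n}}\ \stackrel d\to\ \mathcal N(0,1).
\]
\end{theorem}

For $H\ne1/2$ we have no closed form for the constants. For short memory, comparison with the i.i.d.\ case identifies them and shows that \eqref{SAlaw} persists up to a bounded error.

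\begin{corollary}\label{Cor}
We have $\mu_{1/2}=\sigma_{1/2}=1$. Suppose that $a_j=O(j^{-1-\delta})$ for some $\delta>0$, that $\sum_ja_j\ne0$, and that (B) holds. Then $F_n$ and $K_n$ can be coupled so that
\[
 \sup_{n\ge1}E|F_n-K_n|^p<\infty\qquad\text{for every }p\ge1 .
\]
Further, with $\Phi$ the standard normal distribution function, for every $\eta>0$ and $n\ge2$,
\[
 \sup_{x\in\R}\Big|P\Big(\frac{F_n-\log n}{\sqrt{\log n}}\le x\Big)-\Phi(x)\Big|\le C(\log n)^{-1/2+\eta}.
\]
\end{corollary}

\section{Applications}\label{Applications}

In this section we observe $Y_k=m_k+X_k$, $1\le k\le n$, where the $m_k$ are deterministic and the noise satisfies (A) and (B). These assumptions are preserved when $X$ is replaced by $-X$, so all results also apply to convex minorants.

\subsection{Isotonic regression}

The nondecreasing least squares fit to $Y$ is the left derivative of the convex minorant of its partial sums. The number $L_n$ of its distinct values is therefore a number of faces. If $m_k$ is constant, Theorem~\ref{Th2} applies to $L_n$, because a linear drift does not move vertices.

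Under short memory the limit law involves no nuisance parameter, not even the long-run variance. The rule which rejects a constant mean when $L_n>\log n+\Phi^{-1}(1-q)\sqrt{\log n}$ thus has asymptotic level $q$ for every process covered by Corollary~\ref{Cor}. As for independent data, the convergence is only logarithmic in $n$.

Suppose next that $m_k$ is constant on each of $r$ consecutive segments. Every vertex is then an end point of a segment or a vertex of the path restricted to a segment. Theorem~\ref{Th2} and the concavity of the logarithm give
\begin{equation}\label{Pieces}
 EL_n\le\mu_H\,r\log(n/r)+Cr,
\end{equation}
uniformly in the sizes, signs and positions of the jumps.

\subsection{Sequential change-point detection}

The FOCuS algorithm of \cite{Romano} maximizes the CUSUM statistic over all change times and all sizes of the change. At time $n$ it stores, for each direction of change, only candidates which are vertices or end points of the convex minorant or concave majorant of the partial sums. The logarithmic bound on its expected cost was derived from \eqref{SAlaw} and assumes i.i.d.\ noise. For autoregressive noise, \cite{Fan} work with whitened data.

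By \eqref{Pieces}, the expected number of candidates per direction is at most $\mu_H\log n+O(1)$ before a change, and at most $2\mu_H\log n+O(1)$ after one change. No whitening is needed for this bound, and the noise may have long memory. The bound concerns the cost of computing the statistic. The alarm threshold must still be adapted to the dependence.

\appendix
\section*{Proofs}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We use without comment that $\sup_{[0,1]}|B|$ and $\sup_{s\ge1}|B(s)|/s$ have Gaussian tails. By self-similarity, stationarity of increments and union bounds, this controls the oscillation of $B$ on polynomially many intervals at once.

\begin{proof}[Proof of Lemma~\ref{Coupling}]
\emph{The innovations.} By a theorem of \cite{Sakh}, for $p>2$ and $N\ge1$ one can couple $\xi_1,\dots,\xi_N$ with i.i.d.\ standard normal $g_1,\dots,g_N$ so that
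\[
 E\max_{j\le N}\Big|\sum_{i\le j}(\xi_i-g_i)\Big|^p\le C_pN E|\xi_0|^p,
\]
where $C_p$ depends only on $p$. Apply this independently on consecutive blocks of lengths $2^k$, with exponents $p_k\to\infty$ growing so slowly that $C_{p_k}E|\xi_0|^{p_k}=O(2^k)$. The maximal error in block $k$ has $L_{p_k}$-norm $O(4^{k/p_k})$. For the resulting infinite sequence, $\sup_jj^{-\eta}|\sum_{i\le j}(\xi_i-g_i)|$ therefore has all moments, for every $\eta>0$.

Use three independent copies of this construction: one for the indices $0,-1,\dots$, one for $1,\dots,\lfloor n/2\rfloor$, and one for $n,n-1,\dots,\lfloor n/2\rfloor+1$. Let $W$ be a Brownian motion with $W(j)-W(j-1)=g_j$ for $j\le n$. Define $\Delta_0=0$ and $\Delta_j-\Delta_{j-1}=\xi_j-g_j$. Then
\[
 |\Delta_j-\Delta_z|\le R_\eta(1+|j-z|)^\eta,\qquad j\le n,\quad z\in\{0,n\},
\]
where all moments of $R_\eta$ are bounded uniformly in $n$. We may assume $\eta<\kappa$.

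\emph{Summation by parts.} Let $S^g$ be the partial sum process with $g_j$ in place of $\xi_j$. Let $0\le i<k\le n$ be integers within distance $t+1$ of $z$, and put $d=k-i$. Since $S(k)-S(i)=\sum_j(b_{k-j}-b_{i-j})\xi_j$,
\[
 (S-S^g)(k)-(S-S^g)(i)=\sum_{j\le k}(a_{k-j}-a_{i-j})(\Delta_j-\Delta_z).
\]
The boundary term at $-\infty$ vanishes because $a_m=O(m^{-1/2})$. The right side is bounded in modulus by
\[
 R_\eta\sum_{m\ge0}|a_m-a_{m-d}|\,(2+t+m)^\eta\le CR_\eta t^\eta d^{\alpha_+}.
\]
For $\alpha\le0$ the last inequality follows from $a_m=O(m^{-1-\kappa})$. For $\alpha>0$ use $\sum_{m\le2d}|a_m|\le Cd^\alpha$, and $|a_m-a_{m-d}|\le C(dm^{\alpha-2}+m^{-1-\kappa})$ for $m>2d$.

\emph{The Gaussian remainder.} Put $e(x)=b_{\lfloor x\rfloor}-x_+^\alpha$. The centered Gaussian variable $(S^g-B)(k)-(S^g-B)(i)$ has variance $\int\{e(x+d)-e(x)\}^2dx$. By \eqref{bj}, the range $x\le d$ contributes at most $4\int_0^{2d}e^2\le Cd^{2H-2\kappa}$. For $x>d$, (A) gives $|e(x+d)-e(x)|\le Cdx^{\alpha-1-\kappa}$, and this range contributes at most $Cd^{2H-2\kappa}$ as well. By a union bound, w.o.p.\ all these variables are at most $t^\eta d^{H-\kappa}$ in modulus.

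Finally, w.o.p.\ the oscillations of $S$ and $B$ on all relevant unit intervals are at most $t^\eta$, and $R_\eta\le t^\eta$. As $\eta$ is arbitrary, \eqref{Coup} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Peaks}]
Let $g$ be smooth with compact support. By the spectral representation of $B$, the function $g-g(0)$ belongs to its Cameron--Martin space, with squared norm
\[
 \|g\|^2=C_H\int|\hat g(\nu)|^2|\nu|^{2H+1}d\nu .
\]
This norm is translation invariant, and $\|g(\cdot/r)\|=r^{-H}\|g\|$. Let $\mathcal A$ be a set of paths which is invariant under adding constants. The Cameron--Martin formula and H\"older's inequality give
\begin{equation}\label{CM}
 P(B+g\in\mathcal A)\le e^{\|g\|^2/(2\eta)}P(B\in\mathcal A)^{1-\eta}.
\end{equation}
If $g(0)=0$, the invariance is not needed. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$.

(i) Let $r$ run through those of the numbers $\rho,2\rho,4\rho,\dots$ that do not exceed $T$, and put
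\[
 \varphi(s)=\sum_r\omega(r)\chi(s/r).
\]
For $r\ge\rho$, $\omega(r)$ is within a factor $2$ of $\rho^\kappa r^{H-\kappa}+T^{-\kappa}r^{H+\kappa}$, and both exponents lie in $(0,1)$. Summing geometric series, we obtain
\[
 \|\varphi\|\le C\sum_r\{(\rho/r)^\kappa+(r/T)^\kappa\}\le C
\]
and, for $d=|s-x|\ge\rho$,
\begin{equation}\label{Upper}
 |\varphi(s)-\varphi(x)|\le\sum_{r\le d}\omega(r)+C\sum_{r>d}\omega(r)\frac dr\le C_1\omega(d).
\end{equation}
Now let $|x|\le\rho$ and $3\rho\le d=|s-x|\le T$. Then $\chi(x/r)=1$ for all $r$. The largest $r\le d/3$ satisfies $r>d/6$ and $|s|\ge2r$. Hence
\begin{equation}\label{Lower}
 \varphi(x)-\varphi(s)\ge\omega(d/6)\ge\omega(d)/6 .
\end{equation}

Define $\lambda_p,\dots,\lambda_1$ by $\lambda_k=7(1+C_1\sum_{j>k}\lambda_j)$. Let $z=(z_1,\dots,z_p)$ be a tuple of left end points of grid intervals meeting $I$; repetitions are allowed. There are at most $(3T/\rho)^p$ such tuples. Put $\varphi_k=\lambda_k\varphi(\cdot-z_k)$ and $g_z=\varphi_1+\dots+\varphi_p$, so that $\|g_z\|\le C$.

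Let $\mathcal A_z$ be the set of paths $y$ such that, for each $k\le p$, the leftmost maximizer on $I$ of $y-\sum_{j<k}\varphi_j$ lies within $4\rho$ of $z_k$. Given $y$ and $z_1,\dots,z_{k-1}$, this leaves at most nine values for $z_k$. Each path therefore belongs to at most $9^p$ of the sets $\mathcal A_z$.

Suppose that each $[z_k,z_k+\rho]$ contains a peak $x_k\in I$, and let $y_k=B+\sum_{j\ge k}\varphi_j$. If $s\in I$ and $d=|s-x_k|\ge3\rho$, then \eqref{Upper} and \eqref{Lower} give
\[
 y_k(s)-y_k(x_k)\le\Big(1-\frac{\lambda_k}6+C_1\sum_{j>k}\lambda_j\Big)\omega(d)<0 .
\]
So all maximizers of $y_k$ on $I$ lie within $4\rho$ of $z_k$, which means that $B+g_z\in\mathcal A_z$. By \eqref{CM} and H\"older's inequality for sums,
\[
 EM^p\le C\sum_zP(B\in\mathcal A_z)^{1-\eta}\le C(3T/\rho)^{p\eta}\,9^p .
\]
Replacing $\eta$ by $\eta/p$ proves (i).

(ii) By stationarity of increments, all intervals of length $\rho$ have the same probability of containing a peak. The interval $[0,T]$ contains at least $T/(2\rho)$ grid intervals, so the first claim follows from (i) with $p=1$. It implies the second claim for $u\ge1/3$.

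Let $u<1/3$, and let $\psi$ be the rescaled translate of $\chi$ whose plateau $[-1,1]$ is mapped onto $J$. Put $h_i=3iur^H$ for $0\le i\le1/(3u)$. Then $\|h_i\psi\|\le C$. Let $\mathcal A_i$ be the set of paths $y$ that have a peak in $J$ and satisfy $|D(y)-h_i|\le ur^H$. These sets are disjoint, so one of them has probability at most $Cu(\rho/T)^{1-\eta}$.

Since $\psi$ is maximal on $J$, a peak in $J$ remains a peak when $h_i\psi$ is added. The event in question thus implies $B+h_i\psi\in\mathcal A_i$ for every $i$. By \eqref{CM} its probability is at most $C(u\rho/T)^{1-2\eta}$, and we may halve $\eta$.

(iii) Cover $I$ by at most $5|I|/d$ intervals $J$ of length $r=d/4$. Put
\[
 D(y)=\max_Jy-\max_Uy,\qquad U=\{s:r\le\operatorname{dist}(s,J)\le2d\}.
\]
If $x\in J$ and $x'$ are peaks as in the statement, then $x'\in U$. All of $U$ is within $3d$ of $x$, and all of $J$ is within $3d$ of $x'$. Hence
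\[
 |D(B)|\le\omega(3d)\le Cur^H,\qquad u=(\rho/d)^\kappa+(d/T)^\kappa .
\]
Also, $x$ is an $(r,T)$-peak. By (ii) the total probability is at most $C(|I|/d)(ud/T)^{1-\eta}$. Since $u\ge d/T$, this is the assertion with $2\eta$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Stable}]
It suffices to consider small $\rho$ and $\varepsilon$. Let $\eta>0$ be small and put $T=\rho^\eta\le1/2$. Then, w.o.p.\ in $1/\rho$,
\begin{equation}\label{Slope}
 4\big(1+\sup\nolimits_{[0,4]}|B|\big)\le T^{H-1}.
\end{equation}
By (V1), every point of $\calV$ is then a $(0,T)$-peak.

(i) Sum Lemma~\ref{Peaks}(iii) over $d=2^{-j}\rho$, $j\ge1$. Up to the exceptional event, the probability of two points within distance $\rho$ is at most $CT^{-1}(\rho/T)^{\kappa-\eta}$. For small $\eta$ we obtain the bound $C\rho^{\kappa/2}$.

Let $M_j$ be the number of intervals $[i2^{-j},(i+1)2^{-j})$ that meet $\calV$. Take $\rho=2^{-j}$ and cover $[1/2,3]$ by $O(1/T)$ intervals of length $T$. Lemma~\ref{Peaks}(i), and the bound $M_j\le C2^j$ off \eqref{Slope}, give $\|M_j\|_{2p}\le C2^{2\eta j}$ for every $\eta>0$. Now $M_j$ increases to $\#\calV$, and $M_{j+1}=M_j$ unless two points of $\calV$ are within $2^{-j}$. By the Cauchy--Schwarz inequality,
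\[
 \|M_{j+1}-M_j\|_p\le C2^{2\eta j}\,2^{-j\kappa/(4p)},
\]
which is summable for small $\eta$.

(ii) Put $\rho=\sqrt\varepsilon$. We use the event on which
\begin{itemize}
\item[(a)] no two points of $\calV$ are within $4\rho$;
\item[(b)] no point of $\calV$ is within $2\rho$ of $1$ or $2$;
\item[(c)] $|D_J(B,\Lambda)|>\varepsilon$ for all $J\in\calJ_\varepsilon$.
\end{itemize}
By (i) and Lemma~\ref{Peaks}(ii), (a) and (b) fail with probability at most $C\rho^c$.

For (c) put $\rho'=\rho^{1-\eta}$. W.o.p.\ \eqref{Slope} holds and the oscillation of $B$ on every $J^+$ is at most $(\rho')^H$. Suppose in addition that $|D_J(B,\Lambda)|\le\varepsilon$, and let $x\in J$ attain the maximum defining $D_J$. There is a line which dominates $B$ off $J^+$ and whose value at $x$ is within $\varepsilon$ of $B(x)$. Evaluation at $0$ and $4$ bounds its slope by $T^{H-1}$ in modulus. Since $\varepsilon\le(\rho')^H$, it follows that $x$ is a $(\rho',T)$-peak. Apply Lemma~\ref{Peaks}(ii) to $D=D_J(\cdot,\Lambda)$, with $r=\rho$ and $u=\varepsilon\rho^{-H}\le\rho$. Summing over $J$ shows that (c) fails with probability at most
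\[
 C\rho^{-1}(\rho^{2-2\eta})^{1-\eta}\le C\rho^{1/2}.
\]

Assume (a)--(c), and let $y$ be as in the statement. For each $J\in\calJ_\varepsilon$ the numbers $D_J(y,\Lambda')$ and $D_J(B,\Lambda)$ are nonzero and have the same sign. By \eqref{Dsign}, every vertex of either path in $[1,2)$ has a vertex of the other path within distance $2\rho$. By (b), this partner also lies in $[1,2)$. The vertices of each path are more than $4\rho$ apart, so distinct vertices have distinct partners. The two counts are therefore equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Walk}]
We may assume that $t$ is large. Fix a small $\eta>0$. By Lemma~\ref{Coupling}, w.o.p.\ $4\sup_{[0,4t]}|S|\le t^{H+\eta}$. By (V1), w.o.p.\ every dominating line through a point of $\calW_t$ therefore has slope at most $t^{H-1+\eta}$ in modulus.

For an integer $i\in[t/2,3t]$ let $E_i(S)$ be the event that
\[
 S(s)-S(i)\le t^{H-1+\eta}|s-i|+t^\eta(1+|s-i|)^{H-\kappa}\qquad\text{for all }s\in[0,4t].
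\]
Let $Z$ be the number of $i$ for which it occurs. W.o.p.\ every $i\in\calW_t$ is counted by $Z$. By Lemma~\ref{Coupling}, w.o.p.\ every $i$ counted by $Z$ is a $(\rho,T)$-peak of $B$, where
\[
 \rho=(2t^\eta)^{1/\kappa},\qquad T=t^{1-\eta/(1-H)}\le t/2 .
\]
A grid interval contains at most $2\rho$ integers, and $Z\le3t$ always. Lemma~\ref{Peaks}(i) thus gives
\begin{equation}\label{Zbound}
 \|Z\|_p\le C\rho\,(t/T)\,t^\eta\le Ct^{C_0\eta},
\end{equation}
where $C_0$ depends only on $H$ and $\kappa$. Since $\#\calW_t\le3t$ and $\eta$ is arbitrary, (i) follows. We prove (ii) in three steps.

\emph{Anti-concentration.} Put $x_t=t^{-(1-H)/2}$. We claim that there is $\beta>0$, depending only on the model, with the following property. For all $i$ and $\ell\ge1$ there is a set $\calI$ of at most $C\log t$ indices such that
\begin{equation}\label{Anti}
 P\big(|S(i+\ell)-S(i)|\le x_t\ \big|\ \xi_j,\ j\notin\calI\big)\le Ct^{-\beta}.
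\end{equation}
The coefficients of the innovations in $S(i+\ell)-S(i)$ are the moving sums of length $\ell$ of the $a_j$. One of them equals the first nonzero $a_j$. Under (B1) this single index suffices.

Under (B2), let $\xi''_j$ be independent copies of the $\xi_j$. Choose $z>1$ such that $q=P(1/z\le|\xi_0-\xi_0''|\le z)>0$. Put $Q=4Az^2$, and let $N$ be the largest integer with $Q^{-N}/(2Az)>2x_t$. Then $N$ is of exact order $\log t$. For $r=1,\dots,N$ choose an index $j_r$ whose coefficient has modulus in $[Q^{-r}/A,Q^{-r}]$. These indices are distinct, and they form $\calI$.

Call $r$ good if $1/z\le|\xi_{j_r}-\xi_{j_r}''|\le z$. Condition, in addition, on the unordered pairs $\{\xi_{j_r},\xi''_{j_r}\}$ and on $\xi_{j_r}$ for all $r$ that are not good. If $\Gamma$ indices are good, then $2^\Gamma$ equally likely choices remain. Two choices that first differ at $r$ produce sums that differ by at least
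\[
 \frac{Q^{-r}}{Az}-\frac{zQ^{-r}}{Q-1}\ge\frac{Q^{-r}}{2Az}>2x_t .
\]
So at most one choice lies in the event in \eqref{Anti}. Its probability is at most $E2^{-\Gamma}=(1-q/2)^N$, which proves the claim.

\emph{Short distances.} Put $\gamma=\min\{\beta/2,(1-H)/4\}$, and take $\eta\le\gamma$. If two points of $\calW_t$ are within $t^\gamma$, then $\calW_t$ contains consecutive vertices $i$ and $i+\ell$ with $\ell\le t^\gamma$. Fix such a pair $(i,\ell)$. The line through consecutive vertices dominates $S$. Outside the exceptional event for the slopes we therefore have
\[
 |S(i+\ell)-S(i)|\le x_t,\qquad S(s)-S(i)\le t^{H-1+\eta}|s-i|\quad\text{on }[0,4t].
\]
Let $S'$ arise from $S$ by replacing the $\xi_j$, $j\in\calI$, by independent copies $\xi_j'$. W.o.p.\ $\sum_{j\in\calI}|\xi_j-\xi_j'|\le t^{\eta/2}$. By \eqref{bj} we then have, for all $s$,
\[
 |(S-S')(s)-(S-S')(i)|\le Ct^{\eta/2}(1+|s-i|)^{\alpha_+}\le t^\eta(1+|s-i|)^{H-\kappa},
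\]
so that $E_i(S')$ occurs. This event does not involve $\xi_j$, $j\in\calI$, and it has the same probability as $E_i(S)$. By \eqref{Anti}, the probability that $i$ and $i+\ell$ are consecutive vertices in $\calW_t$ is at most
\[
 Ct^{-\beta}P(E_i(S))+Ct^{-3}.
\]
By \eqref{Zbound}, the sum over $i$ and $\ell$ is at most $Ct^{\gamma-\beta+C_0\eta}+Ct^{-1}$. This is at most $Ct^{-c}$ for small $\eta$.

\emph{Intermediate distances.} W.o.p.\ all points of $\calW_t$ are $(\rho,T)$-peaks of $B$. Sum Lemma~\ref{Peaks}(iii) over $d=2^jt^\gamma\le t^{1-\theta}$, $j\ge0$. Two such peaks have a distance in $[t^\gamma,t^{1-\theta}]$ with probability at most
\[
 C(t/T)\,t^\eta\big\{(\rho t^{-\gamma})^\kappa+(t^{1-\theta}/T)^\kappa\big\}.
\]
For small $\eta$ this is again at most $Ct^{-c}$.

The proof used only \eqref{Coup}, \eqref{Anti} and the second bound in \eqref{bj}. All three apply equally to the pair $(\wt S,\wt B)$.
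\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
We may assume $n\ge4$. Let $1\le t\le n/4$, and put $\Lambda=n/t$ and $S_t(s)=t^{-H}S(ts)$. Apply Lemma~\ref{Coupling} with $x=0$ and $\eta=\kappa/2$ on the scales $\min(2^jt,n)$, $j\ge0$. It shows that, w.o.p.\ in $t$, $|S(s)-B(s)|\le C(t+s)^{H-\kappa/2}$ on $[0,n]$. Consequently
\[
 \sup_{s\le\Lambda}\frac{|S_t(s)-B_t(s)|}{1+s}\le Ct^{-\kappa/2}.
\]
By \eqref{DLip}, Lemma~\ref{Stable}(ii) can be applied to $B_t$ and $y=S_t$ with $\varepsilon=t^{-\kappa/3}$, for large $t$. The required separation of vertices is supplied by Lemma~\ref{Walk}(ii) with $\theta=\kappa/7$. Hence
\[
 P\big(v(S_t,\Lambda)\ne v(B_t,\Lambda)\big)\le Ct^{-c}.
\]
Next, w.o.p.\ in $\Lambda$, the right side of \eqref{Dhor} for $y=B_t$ is at most $\Lambda^{-(1-H)/2}$. Both parts of Lemma~\ref{Stable} then give
\[
 P\big(v(B_t,\Lambda)\ne v(B_t,\infty)\big)\le C\Lambda^{-c}.
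\]
The two Gaussian counts are bounded in $L_{2p}$ by Lemma~\ref{Stable}(i). By Lemma~\ref{Walk}(i), $\|v(S_t,\Lambda)\|_{2p}\le Ct^\eta$ for every $\eta>0$. Applying the Cauchy--Schwarz inequality to each of the two differences, we obtain
\[
 \|v(S_t,\Lambda)-v(B_t,\infty)\|_p\le C\{t^{-c}+(t/n)^c\},
\]
where $c$ now depends on $p$.

Sum this over all $t=2^{-k}n\ge1$ with $k\ge2$. The sum of the right sides is bounded uniformly in $n$. The intervals $[t,2t)$ partition $[t_0,n/2)$ for some $t_0\in[1,2)$. The path $S$ has at most one vertex in $(0,t_0)$. The numbers of vertices of $B$ in $[1,t_0)$ and in $[n/2,n)$ are bounded in $L_p$. So the number of vertices of $S$ in $(0,n/2)$ differs from $N_n(B)$ by a variable bounded in $L_p$.

The same argument for $(\wt S,\wt B)$ treats the vertices in $(n/2,n)$. Since $F_n-1$ is the total number of vertices, \eqref{Strong} follows.
\end{proof}

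\begin{proof}[Proof of Theorem~\ref{Th2}]
Define $\wt V_k$ from $\wt B$ as $V_k$ is defined from $B$. The two sequences have the same law. Put $N=\lfloor\log_2n\rfloor$. By Theorem~\ref{Th1},
\begin{equation}\label{Sum}
 F_n-\sum_{k=0}^{N-1}(V_k+\wt V_k)\quad\text{is bounded in $L_2$}.
\end{equation}
This proves the formula for $EF_n$.

\emph{Finite range approximation.} For $m\ge1$ let $V_k^{(m)}$ be the conditional expectation of $V_k$ given the increments of $W$ within the set $\{2^{k-m}\le|u|\le2^{k+m}\}$. Define $\wt V_k^{(m)}$ likewise, with $|u-n|$ in place of $|u|$. We claim that
\begin{equation}\label{Mdep}
 \|V_k-V_k^{(m)}\|_2+\|\wt V_k-\wt V_k^{(m)}\|_2\le C2^{-cm}.
\end{equation}
By scaling we may take $k=0$. Put $\lambda=2^m$. Let $B'$ be given by \eqref{MVN} after the noise $dW$ outside $\{1/\lambda\le|u|\le\lambda\}$ has been replaced by an independent copy. For $|s|\le\lambda/2$, integration of the squared kernel gives
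\[
 \Var\big(B(s)-B'(s)\big)\le C\big\{s^2\lambda^{2H-2}+\lambda^{-2H}+(1+|s|)\lambda^{-1}\big\}\le C(1+|s|)^2\lambda^{-2\kappa}.
\]
Use this on the grid of mesh $1/\lambda$ in $[-\lambda/2,\lambda/2]$. W.o.p.\ in $\lambda$, both paths oscillate by at most $\lambda^{-H/2}$ on each grid cell, and both are bounded in modulus by $|s|\lambda^{-(1-H)/2}$ for $|s|\ge\lambda/2$. Thus, w.o.p.,
\[
 \sup_{s\in\R}\frac{|B(s)-B'(s)|}{1+|s|}\le C\lambda^{-\kappa/2}.
\]
Lemma~\ref{Stable}(i) applies to $B'$ as well. By \eqref{DLip} and Lemma~\ref{Stable}(ii), $v(B,\infty)$ and $v(B',\infty)$ differ with probability at most $C\lambda^{-c}$. Both have finite fourth moments, and
\[
 V_0-V_0^{(m)}=E\big(v(B,\infty)-v(B',\infty)\mid W\big).
\]
This proves the first half of \eqref{Mdep}. For the second, note that $\wt B(s)$ is the process \eqref{MVN} at time $-s$, driven by $dW(n+\cdot)$, and that the above estimates include negative times.

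\emph{The limit law.} By scaling, the sequences $\{V_k^{(m)}\}_k$ are jointly stationary, and the $m$th of them is $2m$-dependent. By \eqref{Mdep}, $\Cov(V_0,V_k)$ therefore decays exponentially. Let $\tau^2$ be the sum of these covariances. The differences $V_k^{(j+1)}-V_k^{(j)}$ are centered and $(2j+2)$-dependent, so that
\[
 \frac1{\sqrt N}\Big\|\sum_{k=0}^{N-1}\big(V_k-V_k^{(m)}\big)\Big\|_2\le C\sum_{j\ge m}\sqrt j\,2^{-cj}.
\]
The right side tends to zero as $m\to\infty$, and the same bound holds for $\wt V_k$. In particular, the long-run variances of $\{V_k^{(m)}\}$ and of $\{\wt V_k^{(m)}\}$ both tend to $\tau^2$.

For fixed $m$, the sums of $V_k^{(m)}$ and of $\wt V_k^{(m)}$ over $0\le k<N-m$ are independent. Indeed, they use the noise on $\{|u|\le n/2\}$ and on $\{|u-n|\le n/2\}$, respectively. Each satisfies the central limit theorem of \cite{HR} for stationary finitely dependent sequences. Letting first $n$ and then $m$ tend to infinity, we find that
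\[
 N^{-1/2}\sum_{k=0}^{N-1}(V_k+\wt V_k-2EV_0)
\]
converges in law to $\mathcal N(0,2\tau^2)$, and that its variance converges to $2\tau^2$. In view of \eqref{Sum}, it remains to prove that $EV_0>0$ and $\tau>0$.

\emph{Positivity of the mean.} With positive probability $B(1)>1$. Then $B(s)-s$ has a positive maximum, and (V2) yields a vertex. By stationarity, $EV_0>0$. The averages of $V_k$ over positive and over negative $k$ both converge to $EV_0$ in $L_2$. Almost surely, the vertices of $B$ on $[0,\infty)$ therefore form an increasing sequence $\{x_j:j\in\Z\}$ which accumulates only at $0$ and $\infty$.

\emph{Positivity of the variance.} Suppose that $\tau=0$. By the exponential decay of the covariances, the partial sums of $V_k-EV_0$ are then bounded in $L_2$. Let $\Theta y(s)=2^{-H}y(2s)$. This map preserves the law of $B$ on $C[0,\infty)$. By the coboundary criterion of \cite{Leonov}, there is a square integrable path functional $U$ with
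\[
 V_0-EV_0=U(\Theta B)-U(B)\qquad\text{a.s.}
\]
One may take for $-U$ a weak limit point of the Ces\`aro means of the partial sums.

Let $g$ be smooth with compact support in $(0,\infty)$, and let $\nu_k(y)$ be the number of vertices of $y$ in $[2^{-k},2^k)$. The laws of $B$ and $B+g$ are equivalent, so the coboundary identity holds for both. Hence
\[
 \nu_k(B+g)-\nu_k(B)=\zeta_k-\zeta_{-k},\qquad \zeta_k=U(\Theta^kB+\Theta^kg)-U(\Theta^kB).
\]
We show that $\zeta_k\to0$ in probability as $|k|\to\infty$. Given $\varepsilon>0$, choose a functional $U'$ depending on the path at finitely many positive times only, with $P(|U-U'|(B)>\varepsilon)\le\varepsilon$. Since $\|\Theta^kg\|=\|g\|$, \eqref{CM} gives $P(|U-U'|(B+\Theta^kg)>\varepsilon)\le C\sqrt\varepsilon$ for all $k$. For large $|k|$ the function $\Theta^kg$ vanishes at the times used by $U'$. As $\Theta^kB$ has the law of $B$, the claim follows. Consequently, for each such $g$,
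\begin{equation}\label{Null}
 P\big(\nu_k(B+g)>\nu_k(B)\text{ for all large }k\big)=0 .
\end{equation}

We now contradict \eqref{Null}. Let $L_j$ be the line through the graph of $B$ at $x_j$ and $x_{j+1}$. It dominates $B$ outside $[x_j,x_{j+1}]$ by the definition of a vertex, and inside by (V2). The slopes of the $L_j$ are strictly decreasing. Choose $\psi=\chi((\cdot-z)/r)$, with rational $z$ and $r$, supported in $(x_1,x_2)$. On the support of $\psi$,
\[
 L_1<\min(L_0,L_2)\le L_j\qquad\text{for all }j\ne1 .
\]
Let $h^*$ be the largest $h\ge0$ with $B+h\psi\le L_1$, and take a rational $h$ slightly larger than $h^*$. By (V2), $B+h\psi$ has a vertex in $(x_1,x_2)$. If $h-h^*$ is small enough, $B+h\psi$ is still dominated by every $L_j$ with $j\ne1$, by $(L_0+L_1)/2$ and by $(L_1+L_2)/2$. Two distinct dominating lines then pass through each point $(x_j,B(x_j))$, so every $x_j$ remains a vertex.

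Thus, almost surely, the event in \eqref{Null} occurs for some $g=h\psi$ from a fixed countable family. This is impossible, and so $\tau>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Independent standard normal observations satisfy (A) with $H=1/2$, as well as (B1). For them $F_n$ has the law of $K_n$, whose mean and variance are $\log n+O(1)$. Theorem~\ref{Th2} therefore gives $\mu_{1/2}=\sigma_{1/2}=1$.

Theorem~\ref{Th1} couples both $K_n$ and the face count $F_n$ of the given process to a variable with the law of $N_n(B)+N_n(\wt B)$. Making them conditionally independent given that variable yields the asserted coupling.

By Markov's inequality with a large $p$,
\[
 P\big(|F_n-K_n|>(\log n)^\eta\big)\le C(\log n)^{-1/2}.
\]
The last assertion now follows from the Berry--Esseen theorem for the sum $K_n$ of independent Bernoulli variables.
\end{proof}

\end{document}
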